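# The mod $p$ Satake category and representations of quivers

Claude

*Autonomous unpublished manuscript*

## Introduction

In 1963, Satake identified the spherical Hecke algebra of a split reductive group $G$ over a local field with an algebra of Weyl group invariants, which Langlands later recognized as the representation ring of the dual group. The geometric Satake equivalence turns this isomorphism into an equivalence of categories. It is due to Lusztig, Ginzburg, Beilinson–Drinfeld and Mirković–Vilonen, see [MV07], and it states that the $L^+G$-equivariant perverse sheaves on the affine Grassmannian $\mathrm{Gr}$ are the representations of the dual group. Over a field of characteristic $p$, this requires $p$ to be invertible in the coefficients.

With $\mathbb F_p$-coefficients, already the Hecke algebra changes. By Herzig [Her11] and Henniart–Vignéras [HV15], it is the algebra of the monoid $X_*^+$ of dominant coweights. Cass [Cas22] found the geometric counterpart. Using Gabber's perverse $t$-structure [Gab04], he constructed the *mod $p$ Satake category*
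$$\mathcal P_G=\mathrm{Perv}_{L^+G}(\mathrm{Gr},\mathbb F_p)$$
over an algebraically closed field $k$ of characteristic $p$. He proved that it is the category of representations of an affine monoid scheme $M_G$ over $\mathbb F_p$. The simple objects $\mathrm{IC}_\lambda$ are the shifted constant sheaves on the Schubert varieties $X_\lambda$, and they correspond to one-dimensional representations. Cass and Pépin [CP] related $M_G$ to the monoids of Levi subgroups by constant term functors.

Since the simple objects are so small, the content of $\mathcal P_G$ lies in the extensions between them. The works just cited leave open the problem of determining these extensions, and with them the abelian category $\mathcal P_G$. We solve this problem for every $G$ and every $p$.

Let $Q_G$ be the quiver with vertex set $X_*^+$ which has $|k|$ arrows from $\mu$ to $\lambda$ whenever $\mu<\lambda$ in the dominance order, and no other arrows. Let $\mathrm{rep}(Q_G)$ be the category of its representations over $\mathbb F_p$ of finite total dimension in which only finitely many arrows act nontrivially.

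**Theorem.** *There is an equivalence of $\mathbb F_p$-linear abelian categories $\mathcal P_G\simeq\mathrm{rep}(Q_G)$ which maps $\mathrm{IC}_\lambda$ to the simple representation at $\lambda$. In particular, $\mathcal P_G$ is hereditary, and*
$$\dim_{\mathbb F_p}\mathrm{Ext}^i_{\mathcal P_G}(\mathrm{IC}_\mu,\mathrm{IC}_\lambda)=\begin{cases}1&\text{if } i=0 \text{ and }\mu=\lambda,\\ |k|&\text{if } i=1\text{ and }\mu<\lambda,\\ 0&\text{otherwise.}\end{cases}$$

The vanishing of $\mathrm{Ext}^1$ for $\mu\not<\lambda$ is the easy part, and we claim no novelty for it. The substance of the theorem is that every pair $\mu<\lambda$ carries extensions and that there are no relations among them. The arrows have the following intrinsic description.

**Theorem.** *Assume that the derived group of $G$ is simply connected. Let $\mu\le\lambda$, let $c$ be the codimension of $X_\mu$ in $X_\lambda$, and let $F$ be the Frobenius on*
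$$Z_{\mu\lambda}=H^c_{X_\mu}(X_\lambda,\mathcal O_{X_\lambda})^{L^+G}.$$
*There is a canonical isomorphism $\mathrm{Ext}^1_{\mathcal P_G}(\mathrm{IC}_\mu,\mathrm{IC}_\lambda)\cong Z_{\mu\lambda}/(F-1)Z_{\mu\lambda}$.*

The mod $p$ Hecke algebra remembers little about $G$: for every adjoint group of rank $r$ it is a polynomial ring in $r$ variables. The extensions restore the lost information.

**Corollary.** *The coalgebra $\mathcal O(M_G)$ is the path coalgebra of $Q_G$. The monoid scheme $M_G$ determines $G$ up to isomorphism.*

The equivalence above is one of abelian categories. We do not give a formula for convolution in terms of $Q_G$, that is, for the product of two paths in $\mathcal O(M_G)$.

Section 1 recalls the category $\mathcal P_G$. In Section 2 we show that loop rotation acts with negative weights on the first two local cohomology groups of $X_\lambda$ along $X_\mu$, and we construct a nonzero element of $Z_{\mu\lambda}$. Section 3 contains the main step: the functor $\mathrm{Hom}(-,\mathcal O_{X_\lambda}[\dim X_\lambda])$, formed in the equivariant derived category, is exact on $\mathcal P_G$. The idea of mapping $\mathbb F_p$-sheaves into the structure sheaf is that of the Riemann–Hilbert correspondence of Emerton and Kisin [EK04], although we only need the Artin–Schreier sequence. In Section 4 we deduce the first theorem and the corollary.

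## Notation and conventions

Throughout, $k$ is an algebraically closed field of characteristic $p>0$. We fix a connected reductive $k$-group $G$ with Lie algebra $\mathfrak g$, a maximal torus $T$ and a system of positive roots. We write $\mu\le\lambda$ if $\lambda-\mu$ is a sum of positive coroots.

For $\lambda\in X_*^+$, let $\mathrm{Gr}_\lambda$ be the $L^+G$-orbit of $t^\lambda$ in $\mathrm{Gr}=LG/L^+G$, and let $X_\lambda$ be its reduced closure. Then
$$X_\lambda=\bigcup_{\mu\le\lambda}\mathrm{Gr}_\mu,\qquad d_\lambda:=\dim X_\lambda=\sum_{\alpha>0}\langle\alpha,\lambda\rangle .$$
If $\mu<\lambda$, then $d_\lambda-d_\mu$ is even and at least $2$.

The group $\mathbb G_m$ acts by loop rotation, so that $t^j\mathfrak g$ has weight $j$. The word *weight* always refers to this action. Sheaves of $\mathbb F_p$-modules are taken in the étale topology, and perverse sheaves are constructible. Ext groups in an abelian category are Yoneda Ext groups.

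## 1 Review of perverse $\mathbb F_p$-sheaves on the affine Grassmannian

### 1.1 Equivariant perverse sheaves

Let $Y$ be a separated $k$-scheme of finite type. The perverse $\mathbb F_p$-sheaves on $Y$ form an abelian category in which every object has finite length [Gab04]. Shifted pull-back along a smooth morphism is $t$-exact. It is fully faithful on perverse sheaves if the morphism is surjective with geometrically connected fibers. Hence, for an action of a smooth connected affine group $H$ on $Y$, equivariance is a property of a perverse sheaf. The equivariant objects form a full abelian subcategory $\mathcal P_H(Y)$. For these facts see [Cas22, §§2–3].

Let $Y_\bullet$ be the simplicial scheme of the action, so $Y_a=H^a\times Y$. Let $D(Y_\bullet)$ be the derived category of all sheaves of $\mathbb F_p$-modules on $Y_\bullet$. Negative local Ext sheaves between perverse sheaves vanish. The gluing theorem [BBD82, §3.2] therefore identifies $\mathcal P_H(Y)$ with the full subcategory of complexes in $D(Y_\bullet)$ which have cartesian cohomology sheaves and whose restriction to $Y_0$ is perverse.

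This subcategory is closed under extensions, and its short exact sequences are the distinguished triangles with all three terms in it. Thus
$$\mathrm{Ext}^1_{\mathcal P_H(Y)}(K,L)=\mathrm{Hom}_{D(Y_\bullet)}(K,L[1]).\tag{1}$$

### 1.2 Schubert varieties and the Satake category

Let $Y\subset\mathrm{Gr}$ be a finite union of Schubert varieties. Then $L^+G$ acts on $Y$ through a jet group $H$, with $H(k)=G(k[t]/t^m)$ for some $m$. The category $\mathcal P_H(Y)$ does not depend on $m$. By definition, $\mathcal P_G$ is the union of these categories, and each of them is a Serre subcategory.

**Theorem 1.1** ([Cas22, §1]). *The simple objects of $\mathcal P_G$ are the complexes $\mathrm{IC}_\lambda=\mathbb F_{p,X_\lambda}[d_\lambda]$ for $\lambda\in X_*^+$. Convolution makes $\mathcal P_G$ a symmetric monoidal category, and $\mathrm{IC}_\lambda*\mathrm{IC}_\mu\cong\mathrm{IC}_{\lambda+\mu}$. Total cohomology induces a monoidal equivalence between $\mathcal P_G$ and the finite-dimensional representations of an affine monoid scheme $M_G$ over $\mathbb F_p$. The representations corresponding to the $\mathrm{IC}_\lambda$ are one-dimensional.*

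Let $\mathcal D$ be the determinant line bundle of the adjoint representation on $\mathrm{Gr}$. With $L_g=\mathrm{Ad}_g\,\mathfrak g[[t]]$, its fiber at $g$ is
$$\det(L_1/L_1\cap L_g)\otimes\det(L_g/L_1\cap L_g)^{-1}.$$
It is equivariant for $L^+G\rtimes\mathbb G_m$.

**Theorem 1.2.** *Assume that the derived group $G_{\mathrm{der}}$ is simply connected.*

(a) *Every $X_\lambda$ is normal, Cohen–Macaulay and Frobenius split, and $H^i(X_\lambda,\mathcal O)=0$ for $i>0$.*

(b) *On every connected component of $\mathrm{Gr}_{\mathrm{red}}$, the line bundle $\mathcal D$ has a square root.*

*Proof.* Part (a) is due to Faltings [Fal03]; see also [PR08, §8]. The vanishing of cohomology holds because the Demazure resolution is a rational resolution by an iterated $\mathbb P^1$-bundle.

Every component is a translate of the affine Grassmannian of $G_{\mathrm{der}}$, and translation preserves the class of $\mathcal D$. The Picard group of this Grassmannian is free, with one generator for each simple factor. Up to sign, the coordinates of $\mathcal D$ are twice the dual Coxeter numbers; see [Fal03] and [Zhu17, §2.4]. This gives (b). ∎

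**Remark 1.3.** The general case reduces to that of Theorem 1.2. Choose a central extension $\tilde G\to G$ by a torus $C$ such that $\tilde G_{\mathrm{der}}$ is simply connected. The map $\mathrm{Gr}_{\tilde G}(k)\to\mathrm{Gr}_G(k)$ is the quotient by $X_*(C)$, which permutes the connected components freely.

Hence every component of $\mathrm{Gr}_G$ is the bijective image of a component of $\mathrm{Gr}_{\tilde G}$. On finite unions of Schubert varieties this map is a universal homeomorphism, so it identifies the perverse sheaves. The maps of jet groups are smooth and surjective with connected fibers, so it also identifies the equivariant ones. The resulting bijection of dominant coweights preserves the dominance order.

## 2 Local cohomology of Schubert varieties

In this section and the next we assume that $G_{\mathrm{der}}$ is simply connected. We fix a jet group $H$ through which $L^+G$ acts on the Schubert varieties under consideration, and we put $\hat H=H\rtimes\mathbb G_m$.

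Loop rotation on $H$ extends to an action of the multiplicative monoid $\mathbb A^1$. Hence *all weights of $\mathcal O(H)$ are $\le0$*.

### 2.1 Dualizing sheaves

Let $\omega_\lambda$ be the dualizing sheaf of $X_\lambda$ with its natural equivariant structure. Let $\mathcal O\langle n\rangle$ be the structure sheaf twisted by the character of $\hat H$ which is trivial on $H$ and has weight $n$.

The Gorenstein property in the next lemma, and its proof by determinant line bundles, go back to Beilinson–Drinfeld [BD] and Zhu [Zhu15]. We repeat the argument because we need the weight.

**Lemma 2.1.** *Let $\mathcal L$ be a square root of $\mathcal D$ on the component containing $X_\lambda$. Then $\omega_\lambda\cong\mathcal L^{-1}|_{X_\lambda}$, and there is an $\hat H$-equivariant isomorphism $\omega_\lambda^{2}\otimes\mathcal D\cong\mathcal O\langle d_\lambda\rangle$.*

*Proof.* Put $n_\alpha=\langle\alpha,\lambda\rangle$ and $L=L_{t^\lambda}$. We have
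$$L_1/L_1\cap L=\bigoplus_{\alpha>0}\ \bigoplus_{0\le j<n_\alpha}t^j\mathfrak g_\alpha,\qquad L/L_1\cap L=\bigoplus_{\alpha>0}\ \bigoplus_{1\le j\le n_\alpha}t^{-j}\mathfrak g_{-\alpha}.$$
The first space is the tangent space of $\mathrm{Gr}_\lambda$ at $t^\lambda$. So $T\times\mathbb G_m$ acts on the fibers of $\omega_\lambda^2$ and $\mathcal D$ at this point by the characters
$$\Big(-2\sum_{\alpha>0} n_\alpha\alpha,\ -\sum_{\alpha>0} n_\alpha(n_\alpha-1)\Big)\quad\text{and}\quad\Big(2\sum_{\alpha>0} n_\alpha\alpha,\ \sum_{\alpha>0} n_\alpha^2\Big).$$
Their sum is $(0,d_\lambda)$. The stabilizer of $t^\lambda$ in $\hat H$ is smooth and connected with maximal torus $T\times\mathbb G_m$, so its characters are determined by their restrictions to this torus. This gives the equivariant isomorphism on $\mathrm{Gr}_\lambda$.

In particular, $\omega_\lambda\otimes\mathcal L$ has trivial square on $\mathrm{Gr}_\lambda$. The orbit is an affine space bundle over a flag variety, so its Picard group is torsion free. Hence $\omega_\lambda\cong\mathcal L^{-1}$ on $\mathrm{Gr}_\lambda$. Both isomorphisms extend to $X_\lambda$, because $X_\lambda$ is normal, $\omega_\lambda$ is reflexive, and the boundary has codimension at least $2$. ∎

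For the rest of this section, let $\mu<\lambda$ and $c=d_\lambda-d_\mu$. Let $\mathcal I\subset\mathcal O_{X_\lambda}$ be the ideal of $X_\mu$.

As $X_\lambda$ is Cohen–Macaulay, the sheaves $\mathcal H^b_{X_\mu}(\mathcal O_{X_\lambda})$ vanish for $b<c$. Put $\mathcal N=\mathcal H^c_{X_\mu}(\mathcal O_{X_\lambda})$, and let $\mathcal N_n\subset\mathcal N$ be the subsheaf killed by $\mathcal I^n$. Then
$$\mathcal N_n=\mathcal Ext^c(\mathcal O_{X_\lambda}/\mathcal I^n,\mathcal O_{X_\lambda}),\qquad \mathcal N=\bigcup_n\mathcal N_n,\qquad H^c_{X_\mu}(X_\lambda,\mathcal O)=H^0(X_\lambda,\mathcal N).$$

**Lemma 2.2.** *There is an $\hat H$-equivariant isomorphism $\mathcal N_1\cong\mathcal O_{X_\mu}\langle -c/2\rangle$. In particular, $Z_{\mu\lambda}\neq0$.*

*Proof.* Duality for the closed immersion $X_\mu\subset X_\lambda$ gives $\mathcal N_1\cong\omega_\mu\otimes\omega_\lambda^{-1}$, equivariantly. By Lemma 2.1 this line bundle on $X_\mu$ is trivial, and its square is equivariantly isomorphic to $\mathcal O\langle -c\rangle$.

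The group $\hat H$ acts on the line $H^0(X_\mu,\mathcal N_1)$ by a character whose square is trivial on $H$ and has weight $-c$. The claim follows because the character group of $\hat H$ is torsion free. ∎

### 2.2 Weights of loop rotation

**Lemma 2.3.** *Let $\mathcal V$ be an $\hat H$-equivariant vector bundle on $\mathrm{Gr}_\mu$ whose fiber $V$ at $t^\mu$ has only negative weights. Then every $H^i(\mathrm{Gr}_\mu,\mathcal V)$ has only negative weights.*

*Proof.* Let $S\subset H$ be the stabilizer of $t^\mu$. The orbit map $H\to\mathrm{Gr}_\mu$ is a $\mathbb G_m$-equivariant $S$-torsor with affine source. Its Čech complex computes the cohomology of $\mathcal V$ and has the terms $\mathcal O(H)\otimes\mathcal O(S)^{\otimes i}\otimes V$. The weights of $\mathcal O(H)$ and of its quotient $\mathcal O(S)$ are $\le 0$. ∎

**Proposition 2.4.** *The representations $H^c_{X_\mu}(X_\lambda,\mathcal O)$ and $H^{c+1}_{X_\mu}(X_\lambda,\mathcal O)$ of $\mathbb G_m$ have only negative weights.*

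*Proof.* The boundary $B=X_\mu\setminus\mathrm{Gr}_\mu$ has codimension at least $c+2$ in $X_\lambda$. So $H^b_B(X_\lambda,\mathcal O)=0$ for $b\le c+1$. With $U=X_\lambda\setminus B$, the restriction
$$H^b_{X_\mu}(X_\lambda,\mathcal O)\longrightarrow H^b_{\mathrm{Gr}_\mu}(U,\mathcal O)$$
is therefore injective for these $b$.

For $b>c$, the sheaf $\mathcal H^b_{\mathrm{Gr}_\mu}(\mathcal O_U)$ vanishes at the generic point of $\mathrm{Gr}_\mu$, where the local ring has dimension $c$. This sheaf is the union of the images of the sheaves $\mathcal Ext^b(\mathcal O_U/\mathcal I^n,\mathcal O_U)$. The support of each image is a proper closed $H$-stable subset of the orbit, hence empty. It follows that
$$H^{c+i}_{\mathrm{Gr}_\mu}(U,\mathcal O)=H^i(U,\mathcal N)=\varinjlim_n H^i(U,\mathcal N_n).$$

It now suffices to check the hypothesis of Lemma 2.3 for the sheaves $\mathcal N_{n+1}/\mathcal N_n$ with $n\geq 0$. Multiplication defines an equivariant injection
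$$\mathcal N_{n+1}/\mathcal N_n\hookrightarrow\mathcal Hom(\mathcal I^n/\mathcal I^{n+1},\mathcal N_1).$$
Equivariant coherent sheaves on an orbit are vector bundles, and taking their fibers is exact. By Lemma 2.2, the fiber of $\mathcal N_1$ at $t^\mu$ has weight $-c/2<0$.

Since $\mathrm{Gr}_\mu$ is smooth, the fiber of $\mathcal I/\mathcal I^2$ is dual to
$$T_{t^\mu}X_\lambda/T_{t^\mu}\mathrm{Gr}_\mu\ \subset\ \mathfrak g((t))/(L_1+L_{t^\mu}).$$
The space on the right has negative weights. So the fiber of $\mathcal I^n/\mathcal I^{n+1}$, which is a quotient of that of $\mathrm{Sym}^n(\mathcal I/\mathcal I^2)$, has weights $\geq0$. Thus the fiber of $\mathcal N_{n+1}/\mathcal N_n$ has negative weights. ∎

The absolute Frobenius $F$ is $p$-linear and commutes with all automorphisms. Hence it multiplies weights by $p$.

**Lemma 2.5.** *Let $W=\bigoplus_{n<0}W_n$ be a graded $k$-vector space with a $p$-linear endomorphism $F$ such that $F(W_n)\subset W_{pn}$. Then $F-1$ is injective. If $F$ is injective, then $W/(F-1)W\cong W/FW$ as $\mathbb F_p$-vector spaces, and this space is nonzero whenever $W\neq0$.*

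*Proof.* For $w\ne0$, the nonzero component of $w$ of largest weight reappears, with the opposite sign, in $(F-1)w$. This proves the first claim.

As $k$ is perfect, $FW$ is a graded subspace. Choose a graded complement $W'$. If $F$ is injective, descending induction on the weight gives $W=\bigoplus_{e\ge0}F^eW'$. The map $\sum F^ew_e\mapsto\sum w_e$ then identifies $W/(F-1)W$ with $W'$. Finally, $W'$ contains the nonzero graded piece of $W$ of largest weight. ∎

**Corollary 2.6.** *For $\mu<\lambda$, the $\mathbb F_p$-vector space $Z_{\mu\lambda}/(F-1)Z_{\mu\lambda}$ has dimension $|k|$.*

*Proof.* The space $Z_{\mu\lambda}$ is nonzero by Lemma 2.2 and negatively graded by Proposition 2.4. It has countable dimension over $k$ because the sheaves $\mathcal N_n$ are coherent. Since $X_\lambda$ is Frobenius split, $F$ is injective on it.

By Lemma 2.5, the quotient is $\mathbb F_p$-linearly isomorphic to a nonzero $k$-vector space of at most countable dimension. As $k$ is infinite, its dimension over $\mathbb F_p$ is $|k|$. ∎

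## 3 From local cohomology to extensions

Fix a finite union $Y$ of Schubert varieties. All coweights in this section index Schubert varieties contained in $Y$, and all morphisms are taken in $D(Y_\bullet)$.

### 3.1 Morphisms to structure sheaves

Let $X_{\lambda\bullet}\subset Y_\bullet$ be the simplicial subscheme with terms $H^a\times X_\lambda$. We put
$$A_\lambda=\mathcal O_{X_{\lambda\bullet}}[d_\lambda],$$
regarded as a complex of sheaves of $\mathbb F_p$-modules. The Artin–Schreier sequence yields a distinguished triangle
$$\mathrm{IC}_\lambda\xrightarrow{\ \iota_\lambda\ }A_\lambda\xrightarrow{F-1}A_\lambda\longrightarrow\mathrm{IC}_\lambda[1].\tag{2}$$

**Definition 3.1.** For $K\in\mathcal P_H(Y)$, let $T^i_\lambda(K)=\mathrm{Hom}(K,A_\lambda[i])$, equipped with the endomorphism induced by $F$.

**Lemma 3.2.**

(a) *If $\mu\not\le\lambda$, then $T^0_\lambda(\mathrm{IC}_\mu)=T^1_\lambda(\mathrm{IC}_\mu)=0$.*

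(b) *If $\mu\le\lambda$, then $T^0_\lambda(\mathrm{IC}_\mu)=Z_{\mu\lambda}$.*

(c) *In all cases, $F-1$ is injective on $T^1_\lambda(\mathrm{IC}_\mu)$.*

*Proof.* Put $c=d_\lambda-d_\mu$ and $W=X_\mu\cap X_\lambda$. Morphisms from the constant sheaf on a closed subscheme compute cohomology with supports, so
$$T^i_\lambda(\mathrm{IC}_\mu)=H^{c+i}_{W_\bullet}(X_{\lambda\bullet},\mathcal O).$$
For quasi-coherent sheaves, étale and Zariski cohomology with supports agree. By flat base change, the spectral sequence of the simplicial scheme takes the form
$$E_1^{ab}=\mathcal O(H)^{\otimes a}\otimes H^b_W(X_\lambda,\mathcal O),\qquad E_2^{ab}=H^a\big(H,H^b_W(X_\lambda,\mathcal O)\big).$$
It is compatible with $F$. Since $X_\lambda$ is Cohen–Macaulay, its terms vanish for $b<d_\lambda-\dim W$.

If $\mu\not\le\lambda$, then $W$ is empty or has dimension at most $d_\mu-2$. So the terms vanish for $b\le c+1$, which proves (a).

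If $\mu\le\lambda$, then $W=X_\mu$. We obtain (b) and an exact sequence
$$0\longrightarrow E_2^{1,c}\longrightarrow T^1_\lambda(\mathrm{IC}_\mu)\longrightarrow E_2^{0,c+1}.$$
It remains to see that $F-1$ is injective on the outer terms.

Suppose $\mu<\lambda$. Loop rotation acts on $Y_\bullet$, so the differential on $E_1$ preserves weights. The rows $b=c$ and $b=c+1$ have only negative weights by Proposition 2.4. Hence Lemma 2.5 applies.

Suppose $\mu=\lambda$. Then $E_2^{0,1}=0$ by Theorem 1.2, and $E_2^{1,0}=\mathrm{Hom}(H,\mathbb G_a)$. A homomorphism fixed by $F$ takes values in $\mathbb F_p$. It is trivial because $H$ is connected. ∎

The next lemma is where we profit from having forgotten the $\mathcal O$-module structure of $A_\lambda$.

**Lemma 3.3.** *Every morphism $\mathrm{IC}_\mu\to A_\lambda$ factors through $\iota_\mu\colon\mathrm{IC}_\mu\to A_\mu$.*

*Proof.* By Lemma 3.2 we may assume $\mu\le\lambda$. Put $c=d_\lambda-d_\mu$ and $\mathcal N_\bullet=\mathcal H^c_{X_{\mu\bullet}}(\mathcal O_{X_{\lambda\bullet}})$. The local cohomology sheaves in lower degrees vanish. Hence there is a canonical morphism
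$$\gamma\colon\mathcal N_\bullet\longrightarrow\mathcal O_{X_{\lambda\bullet}}[c].$$
After a shift by $-d_\mu$, the given morphism equals $\gamma\circ s$ for a map of sheaves $s\colon\mathbb F_{p,X_{\mu\bullet}}\to\mathcal N_\bullet$. Let $z=s(1)$ be the corresponding global section.

The component of $z$ on $Y_0$ is killed by $\mathcal I^q$ for some power $q$ of $p$, where $\mathcal I$ is the ideal of $X_\mu$ in $X_\lambda$. The other components are pull-backs of this one. So $z$ is killed by the $q$-th power of the ideal of $X_{\mu\bullet}$. Therefore the formula
$$f\longmapsto \tilde f^{\,q}z,$$
where $\tilde f$ is any local lift of $f$, defines a map of sheaves of $\mathbb F_p$-modules $\mathcal O_{X_{\mu\bullet}}\to\mathcal N_\bullet$. It sends $1$ to $z$, so it extends $s$. Composing with $\gamma$ gives the factorization. ∎

### 3.2 Exactness

**Proposition 3.4.** *For every $K\in\mathcal P_H(Y)$ and every $\lambda$, the following hold.*

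(i) *For every subobject $K'\subset K$, the restriction $T^0_\lambda(K)\to T^0_\lambda(K')$ is surjective.*

(ii) *The map $F-1$ is injective on $T^1_\lambda(K)$.*

*Proof.* We prove both statements, for all $\lambda$ at once, by induction on the length of $K$. If $K$ is simple, (i) is trivial and (ii) is Lemma 3.2. Suppose that $K$ has length at least $2$.

(i) We may assume $K'\ne0$. Choose a simple subobject $S\cong\mathrm{IC}_\mu$ of $K'$. Let $\delta\colon K/S\to S[1]$ be the class of the extension $K$. By (2), the element
$$\iota_\mu[1]\circ\delta\in T^1_\mu(K/S)$$
is killed by $F-1$. It is zero by (ii) for $K/S$. Consequently $\iota_\mu\colon S\to A_\mu$ extends to $K$. By Lemma 3.3, every morphism $S\to A_\lambda$ then extends to $K$.

Now let $f\colon K'\to A_\lambda$ be given. Extend $f|_S$ to a morphism $f_1\colon K\to A_\lambda$. The difference $f-f_1|_{K'}$ vanishes on $S$, so it is induced by a morphism $K'/S\to A_\lambda$. By (i) for $K/S$, the latter extends to $K/S$. Composing this extension with $K\to K/S$ and adding $f_1$, we obtain an extension of $f$.

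(ii) Let $S\subset K$ be simple. By (i) for $K$, which we have just proved, the connecting map $T^0_\lambda(S)\to T^1_\lambda(K/S)$ vanishes. So the sequence
$$0\longrightarrow T^1_\lambda(K/S)\longrightarrow T^1_\lambda(K)\longrightarrow T^1_\lambda(S)$$
is exact. By induction $F-1$ is injective on the outer terms, hence also in the middle. ∎

**Theorem 3.5.** *For $K\in\mathcal P_H(Y)$ there is an isomorphism, functorial in $K$,*
$$\mathrm{Ext}^1_{\mathcal P_G}(K,\mathrm{IC}_\lambda)\cong T^0_\lambda(K)/(F-1)T^0_\lambda(K).$$
*In particular, $\mathrm{Ext}^1_{\mathcal P_G}(\mathrm{IC}_\mu,\mathrm{IC}_\lambda)\cong Z_{\mu\lambda}/(F-1)Z_{\mu\lambda}$ for $\mu\le\lambda$.*

*Proof.* Since $\mathcal P_H(Y)$ is a Serre subcategory, $\mathrm{Ext}^1$ may be computed there. By (1) and (2) we have an exact sequence
$$T^0_\lambda(K)\xrightarrow{F-1}T^0_\lambda(K)\longrightarrow\mathrm{Ext}^1(K,\mathrm{IC}_\lambda)\longrightarrow T^1_\lambda(K)\xrightarrow{F-1}T^1_\lambda(K).$$
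The last map is injective by Proposition 3.4. The special case follows from Lemma 3.2(b). ∎

The line constructed in Lemma 2.2 does not account for all extensions.

**Example 3.6.** Let $G=\mathrm{GL}_2$, $\lambda=(n,0)$ and $\mu=(n-1,1)$ with $n\ge2$. Then $\mathrm{Gr}_\lambda=X_\lambda\setminus X_\mu$ and $c=2$. Let $S\subset H$ be the stabilizer of $t^\lambda$. From $H^0(\mathrm{Gr}_\lambda,\mathcal O)=k$ and $H^1(X_\lambda,\mathcal O)=0$ we obtain injections
$$\mathrm{Hom}(S,\mathbb G_a)/\mathrm{Hom}(H,\mathbb G_a)\hookrightarrow H^1(\mathrm{Gr}_\lambda,\mathcal O)^H\hookrightarrow Z_{\mu\lambda}.$$

The group $S$ consists of the matrices which are lower triangular modulo $t^n$. So the upper left entry defines a homomorphism $u\colon S\to(k[t]/t^n)^\times$. For $0<j<n$ with $p\nmid j$, the coefficient of $t^{j-1}$ in $u'/u$ is an additive character of weight $-j$. It does not extend to $H$, because it is nontrivial on diagonal matrices of determinant $1$ and the jet groups of $\mathrm{SL}_2$ are perfect.

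All weights of $FZ_{\mu\lambda}$ are divisible by $p$. Hence the $k$-dimension of $Z_{\mu\lambda}/FZ_{\mu\lambda}$ is at least $n-1-\lfloor (n-1)/p\rfloor$.

## 4 The Satake category and representations of quivers

From now on $G$ is again an arbitrary connected reductive group.

### 4.1 The equivalence

**Proposition 4.1.**

(a) *The space $\mathrm{Ext}^1_{\mathcal P_G}(\mathrm{IC}_\mu,\mathrm{IC}_\lambda)$ has dimension $|k|$ over $\mathbb F_p$ if $\mu<\lambda$, and it is zero otherwise.*

(b) *For every inclusion $K'\subset K$ in $\mathcal P_G$ and every simple object $S$, the map $\mathrm{Ext}^1(K,S)\to\mathrm{Ext}^1(K',S)$ is surjective.*

*Proof.* Both statements may be checked on one connected component of $\mathrm{Gr}$ at a time. By Remark 1.3 we may assume that $G_{\mathrm{der}}$ is simply connected, so that Theorem 3.5 applies.

Part (a) follows from Corollary 2.6 if $\mu<\lambda$ and from Lemma 3.2(a) if $\mu\not\le\lambda$. If $\mu=\lambda$, then $Z_{\lambda\lambda}=k$, on which $F-1$ is surjective. Part (b) follows from Proposition 3.4(i). ∎

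The *path coalgebra* $\mathbb F_pQ$ of a quiver $Q$ has the paths as a basis, and its comultiplication cuts a path into two pieces in all possible ways. If $Q$ has no oriented cycles, its finite-dimensional comodules form the category $\mathrm{rep}(Q)$ defined in the introduction. We use the dual form of Gabriel's theorem.

**Theorem 4.2** ([CM97]). *Let $C$ be a coalgebra over $\mathbb F_p$ whose simple comodules are one-dimensional. Let $Q$ be the quiver whose vertices are the isomorphism classes of simple comodules and which has $\dim\mathrm{Ext}^1(S,S')$ arrows from $S$ to $S'$. Then $C$ is isomorphic to a subcoalgebra of $\mathbb F_pQ$ containing all vertices and all arrows.*

The remaining step is a case of the principle that hereditary pointed coalgebras are path coalgebras [Chi02]. We include the short argument.

**Theorem 4.3.** *There is an isomorphism of coalgebras $\mathcal O(M_G)\cong\mathbb F_pQ_G$. It induces an equivalence $\mathcal P_G\simeq\mathrm{rep}(Q_G)$ which maps $\mathrm{IC}_\lambda$ to the simple representation at $\lambda$. In particular, $\mathrm{Ext}^i_{\mathcal P_G}$ vanishes for $i\ge2$.*

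*Proof.* By Theorem 1.1, $\mathcal P_G$ is the category of finite-dimensional comodules over $C=\mathcal O(M_G)$, and the simple comodules are one-d imensional. By Proposition 4.1(a), the quiver of $C$ is $Q_G$. Theorem 4.2 gives an embedding $C\subset\mathbb F_pQ_G$, hence an exact and fully faithful functor
$$\Phi\colon\mathcal P_G\longrightarrow\mathrm{rep}(Q_G).$$
Since $C$ contains all vertices and arrows, the essential image of $\Phi$ contains every representation of length at most $2$.

We claim that $\mathrm{Ext}^1(K,S)\to\mathrm{Ext}^1(\Phi K,\Phi S)$ is surjective for every $K$ and every simple $S$. We have just seen this for simple $K$. In general, we use induction on the length. Choose a simple subobject $K'\subset K$, and let $e\in\mathrm{Ext}^1(\Phi K,\Phi S)$.

The restriction of $e$ to $\Phi K'$ comes from $\mathrm{Ext}^1(K',S)$, and hence from $\mathrm{Ext}^1(K,S)$ by Proposition 4.1(b). After subtracting this class, we may assume that $e$ restricts to zero. Then $e$ comes from $\mathrm{Ext}^1(\Phi(K/K'),\Phi S)$, where the induction hypothesis applies. This proves the claim.

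Every nonzero object of $\mathrm{rep}(Q_G)$ is an extension of a shorter object by a simple subobject. By the claim and induction on the length, $\Phi$ is essentially surjective. A coalgebra is spanned by the matrix coefficients of its finite-dimensional comodules, so $C=\mathbb F_pQ_G$.

Finally, all terms of a given Yoneda extension in $\mathrm{rep}(Q_G)$ are representations of a finite subquiver. The path algebra of this subquiver is hereditary. So a Yoneda extension of degree at least $2$ is trivial. ∎

### 4.2 Recovering the group

**Corollary 4.4.** *Let $G$ and $G'$ be connected reductive groups over $k$. If $\mathcal P_G$ and $\mathcal P_{G'}$ are equivalent as monoidal categories, then $G\cong G'$. In particular, $M_G\cong M_{G'}$ implies $G\cong G'$.*

*Proof.* We recover the based root datum of $G$ from $\mathcal P_G$. By Theorem 1.1, the isomorphism classes of simple objects form the monoid $X_*^+$ under convolution. Its group completion is the coweight lattice $X_*$.

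By Proposition 4.1(a), we have $\mu<\lambda$ if and only if $\mathrm{Ext}^1(\mathrm{IC}_\mu,\mathrm{IC}_\lambda)\ne0$. The differences $\lambda-\mu$ of such pairs are exactly the nonzero sums of positive coroots, as one sees by taking $\mu$ sufficiently dominant. The simple coroots are the indecomposable elements among these differences.

The monoid $X_*^+$ spans the dominant chamber in $X_*\otimes\mathbb R$. The extremal rays of the dual cone are the rays through the simple roots. Each such ray is positive on exactly one simple coroot $\alpha^\vee$, and the root $\alpha$ is the point of the ray with $\langle\alpha,\alpha^\vee\rangle=2$. This determines the based root datum, and therefore $G$. ∎
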